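\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\title{Convex varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex, rationally chain connected, smooth projective variety of dimension at most five is rational homogeneous in every characteristic. This settles the Campana--Peternell conjecture in positive characteristic up to dimension five. In every dimension and characteristic, we show that a convex variety is smoothly fibred in convex Fano varieties over a variety without rational curves. Together with a theorem of Jiang and Li, this classifies all convex varieties in characteristic zero.
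\end{abstract}

\maketitle

\section{Introduction}

The Campana--Peternell conjecture \cite{CP} predicts that every smooth Fano variety with nef tangent bundle is a \emph{flag variety}, that is, a quotient $G/P$ of a semisimple group by a reduced parabolic subgroup. Over $\CC$, it was proved up to dimension five through the work of F.~Campana and T.~Peternell, N.~Mok \cite{Mo}, J.-M.~Hwang, K.~Watanabe and A.~Kanemitsu \cite{Ka}, and in dimension six in \cite{OA}.

A smooth projective variety $X$ is called \emph{convex} if $H^1(\PP^1,\mu^*T_X)=0$ for all $\mu:\PP^1\to X$. By composing with a double cover, this is the same as saying that all rational curves on $X$ are free. R.~Pandharipande \cite{Pa} asked whether convex rationally connected varieties are homogeneous, and verified this for complex complete intersections. K.~Furukawa \cite{Fu} treated complete intersections in every characteristic. In a recent preprint, T.~Jiang and J.~Li \cite{JL} answer Pandharipande's question, and hence the conjecture, over $\CC$. Their proof uses Hodge theory, and it leaves open the following question of Watanabe, recorded in \cite{Fu} and again in \cite{KW}.

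\begin{ques}\label{ques}
Is the Campana--Peternell conjecture true in positive characteristic?
\end{ques}

The answer is known to be affirmative in dimension at most three \cite{Wa2}, and for fourfolds of Picard number greater than one \cite{TW}. We work over an algebraically closed field $k$ of arbitrary characteristic, and prove two theorems.

\begin{thm}\label{main1}
A convex, rationally chain connected variety of dimension at most five is a flag variety. In particular, so is every smooth Fano variety of dimension at most five with nef tangent bundle.
\end{thm}

\begin{thm}\label{main2}
Let $X$ be a convex variety of any dimension. There is a smooth morphism $f:X\to Y$ onto a smooth projective variety without rational curves, whose fibres are convex, separably rationally connected Fano varieties. If $k$ has characteristic zero, or if $\dim X-\dim Y\le5$, then $f$ is an \'etale locally trivial bundle of flag varieties.
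\end{thm}

Conversely, a bundle of flag varieties over a variety without rational curves is convex. So in characteristic zero Theorem~\ref{main2} gives the classification of convex varieties conjectured in Koll\'ar's lectures \cite{Ko2}. This is the only assertion that depends on the theorem of Jiang and Li. We do not settle Question~\ref{ques} in dimension six or more. However, varieties of Picard number one and pseudoindex three are classified in every dimension (Proposition~\ref{m1}), which extends the theorem of Mok and Hwang to all characteristics.

Here is the plan. In \S\ref{s:contr}, we construct smooth contractions of convex varieties. For nef tangent bundles, these results are due to Kanemitsu and Watanabe \cite{KW}; for complex rationally connected varieties, see \cite[Lemma~36.1]{JL}. In \S\ref{s:coh}, we study the variety $F$ of minimal rational curves through a point. The main difficulty in positive characteristic is that a smooth family over $\PP^1$ can have Hodge bundles of nonzero degree, so the usual restrictions on $F$ are lost. We replace them by the integrality of certain multiplicities in $\ell$-adic cohomology (Proposition~\ref{roots}). This gives enough equations to determine the Chern classes in Picard number one, which we do in \S\ref{s:one}. Both theorems are proved in \S\ref{s:several}.

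\section{Contractions of convex varieties}\label{s:contr}

We abbreviate ``rationally chain connected'' to RCC and ``separably rationally connected'' to SRC. Smooth Fano varieties are RCC \cite[V.2.13]{Ko}. We use three facts about a smooth projective SRC variety $Z$.
\begin{itemize}
\item $Z$ is simply connected \cite[Cor.~3.6]{Deb}.
\item A vector bundle on $Z$ that is trivial on all rational curves is trivial \cite{BdS}. Applied to extensions of $\sO_Z$ by $\sO_Z$, this gives $H^1(Z,\sO_Z)=0$.
\item A smooth projective, geometrically SRC variety over $k(t)$ has a rational point \cite{dJS}.
\end{itemize}

\subsection{Chains of rational curves}

\begin{defn}
A \emph{$\PP^j$-fibration} is a smooth projective morphism with fibres $\PP^j$. A \emph{smooth family} on $X$ is a diagram of smooth projective varieties
\[
M\xleftarrow{\ \pi\ }U\xrightarrow{\ q\ }X
\]
in which $\pi$ is a $\PP^1$-fibration, and $q$ is smooth and nonconstant on the fibres of $\pi$.
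\end{defn}

If $X$ is convex, each proper component of $\operatorname{RatCurves}^n(X)$ gives a smooth family \cite[II.2.15, II.3.5]{Ko}. We call these families \emph{unsplit}. By induction on the degree, every rational curve is numerically a sum of members of unsplit families.

\begin{lem}\label{chain}
Let $\sM$ be a set of smooth families on $X$. Call two points equivalent if a chain of members of these families joins them. There is a morphism $f:X\to Y$ onto a normal projective variety, with $f_*\sO_X=\sO_Y$, whose set-theoretic fibres are the equivalence classes. These classes are irreducible and all of the same dimension. A divisor of degree zero on all members of $\sM$ is numerically trivial on them.
\end{lem}

\begin{proof}
A \emph{step} is a variety $U\times_MU$ with its two smooth maps to $X$. We define \emph{chain spaces} $(s,t):\sC\to X\times X$ inductively. The diagonal is one. If $\sC$ is one, so is each connected component of $\sC\times_{t,X}(U\times_MU)$, which we call an extension of $\sC$. The maps $s$ and $t$ are smooth and projective. Since a step contains the diagonal $U$, the image of an extension in $X\times X$ contains the image of $\sC$.

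Choose $\sC$ whose image $R$ has maximal dimension, say $\dim X+d$. Then its extensions also have image $R$. Let $W$ be a connected component of a fibre $s^{-1}(x)$, and let $H$ and $\Theta$ be ample on $X$ and $\sC$. The dimension of $t(W)$ is the largest $i$ with $t^*H^i\cdot\Theta^{\dim W-i}\cdot W>0$. The varieties $W$ form one smooth connected family, by the Stein factorization of $s$. Hence $\dim t(W)=d$ for all $W$ and all $x$. The same holds for the extensions of $\sC$.

The image of each component of $W\times_X(U\times_MU)$ is therefore irreducible of dimension $d$, and it contains $t(W)$. So $t(W)$ is stable under all steps, and is the equivalence class $Z_x$ of $x$. In particular, $R$ is the graph of the equivalence relation.

Embed $X$ in $\PP^N$. The tuples $(x,H_0,\dots,H_d)$ with $Z_x\cap H_0\cap\dots\cap H_d\ne\emptyset$ form a prime divisor in the smooth variety $X\times(\PP^{N\vee})^{d+1}$. Its fibre over $x$ has a fixed multidegree and is a multiple of the Chow divisor of $Z_x$. So it defines a morphism from $X$ to a projective space whose fibres are the $Z_x$. Let $f$ be its Stein factorization.

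If $D$ has degree zero on all members, then each $q^*D$ comes numerically from $M$. Hence $s^*D\equiv t^*D$, and restriction to $W$ gives the last assertion.
\end{proof}

\subsection{Separability and smoothness}

The next proof adapts \cite[\S3]{KW} so that nefness is needed only on rational curves.

\begin{prop}\label{src}
A convex RCC variety $X$ is SRC.
\end{prop}

\begin{proof}
We may assume that $k$ has characteristic $p>0$. By smoothing chains \cite[II.7.6]{Ko}, free rational curves join general pairs of points. Call a free curve \emph{maximal} if the ample part of $\mu^*T_X$ has the largest possible rank $r$. By Shen \cite[Props.~2.5, 2.6, Thm.~5.1]{Sh}, these ample parts are given over a dense open set by a saturated $p$-closed foliation $\sD\subset T_X$. Moreover, iterating $X\mapsto X'=X/\sD$ finitely many times gives a variety with a very free curve.

The class $c_1(T_X/\sD)$ has degree zero on maximal curves. Any rational curve can be moved to meet a maximal one, and a general smoothing of the union is maximal, by semicontinuity of $h^0(\mu^*\Omega_X)$. So $c_1(T_X/\sD)$ has degree zero on all rational curves. Hence, along a rational curve, the map
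\[
\det(T_X/\sD)^\vee\to\Omega_X^{\dim X-r}
\]
is a section of a sum of line bundles of nonpositive degrees. It vanishes on the whole curve or nowhere on it. Since $X$ is RCC, it vanishes nowhere, so $\sD$ is a subbundle. On every rational curve, $T_X/\sD$ is trivial and $\sD$ is nef.

Thus $X'$ is smooth. It carries a $p$-closed foliation $\sK$ such that $\sK$ and $T_{X'}/\sK$ pull back to $T_X/\sD$ and to the Frobenius pullback of $\sD$, respectively \cite[\S3.1]{KW}. So $X'$ is convex and RCC, and $\sK$ is trivial on rational curves.

Suppose that $X$ is not SRC. Replacing $X$ by an iterate, we may assume that $X'$ is SRC. Then $\sK$ is a nonzero trivial bundle. The restricted Lie algebra $H^0(\sK)$ contains a field $\xi\neq0$ with $\xi^p=\xi$ or $\xi^p=0$, and $\xi$ vanishes nowhere. So $\Gamma=\mu_p$ or $\alpha_p$ acts on $X'$ without fixed points.

Let $\Gamma$ act on $\PP^1$ by scaling or by translation. The twist of $X'$ by the $\Gamma$-torsor $k(t)/k(t^p)$ has a rational point. This is an equivariant morphism $\PP^1\to X'$. It sends $\infty$ to a fixed point, a contradiction.
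\end{proof}

\begin{prop}\label{smooth}
Let $X$ be convex, and let $\sM$ be a set of unsplit families. Then the morphism $f:X\to Y$ of Lemma~\ref{chain} is smooth, its fibres are convex and SRC, and $Y$ is convex. If $\sM$ consists of all unsplit families, then $Y$ contains no rational curve.
\end{prop}

\begin{proof}
Let $Z$ be the reduced fibre over $y\in Y$, with ideal $I$ and codimension $j$. Given $\mu:\PP^1\to Z$, let $H$ be the component of $\Hom(\PP^1,X)$ containing $\mu$. All curves parametrized by $H$ are contracted by $f$, and $\ev:\PP^1\times H\to X$ is smooth. So we have an equality of schemes
\[
\ev^{-1}(Z)=\PP^1\times H_Z
\]
with $H_Z\subset H$ reduced. It follows that $\mu(\PP^1)$ either lies in $\operatorname{Sing}Z$ or misses it. Since $Z$ is RCC, it is smooth. The same equality shows that $\mu^*N_{Z/X}$ is trivial, so $Z$ is convex.

By Proposition~\ref{src}, $Z$ is SRC. Hence all $I^i/I^{i+1}$ are trivial bundles with vanishing $H^1$. By the theorem on formal functions, $\widehat\sO_{Y,y}$ is a power series ring in $j$ variables, whose images form a basis of $I/I^2$. So $Y$ is smooth at $y$ and $Z$ is the scheme-theoretic fibre. Thus $f$ is smooth.

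Every rational curve on $Y$ lifts to $X$, because the fibres are SRC. So $Y$ is convex. If $\sM$ consists of all unsplit families, then $f$ contracts every rational curve, and so $Y$ has none.
\end{proof}

\begin{lem}\label{cone}
Let $X$ be convex and RCC, of Picard number $\rho$. Then $X$ is Fano, and $\overline{\operatorname{NE}}(X)$ is spanned by $\rho$ classes $C_1,\dots,C_\rho$ of unsplit families. The contraction of $j$ of these families has a base of Picard number $\rho-j$. For $j=1$, its fibres have Picard number one.
\end{lem}

\begin{proof}
By Lemma~\ref{chain} and Proposition~\ref{smooth}, the unsplit classes span $N_1(X)$. Choose a basis $C_1,\dots,C_\rho$ among them. By Lemma~\ref{chain}, the contraction of all these families except the $i$-th does not contract $C_i$. Pulling back an ample divisor from its base, we find that the dual basis of $N^1(X)$ is nef. This gives the cone and the Picard numbers of the bases. Since $-K_X\cdot C_i\ge2$, the variety $X$ is Fano.

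As $X$ is simply connected, each evaluation map $q$ has connected fibres. So for $j=1$ the members lying in a fibre form a single smooth family on it, and Lemma~\ref{chain} applies.
\end{proof}

\section{Cohomology of the universal family}\label{s:coh}

We use cohomology with coefficients in $\overline\QQ_\ell$, where $\ell$ is invertible in $k$, and we omit Tate twists. The hard Lefschetz theorem and the degeneration of the Leray spectral sequence of a smooth projective morphism hold by \cite{Del}.

\subsection{The involution}\label{s:inv}

The formalism of this subsection is that of \cite[\S\S1--2]{JL}. We check that it works in any characteristic.

Let $M\leftarrow U\to X$ be a smooth family, where $X$ is simply connected, of dimension $n$ and of Picard number one. Let $C$ be a fibre of $\pi$. Let $F$ be a fibre of $q$, and put $m=\dim F$. We regard $B=H^*(X)$ and $H^*(M)$ as subrings of $A=H^*(U)$. Any homogeneous lift of a basis of $H^*(F)$ is a basis of $A$ over $B$. In particular, for homogeneous elements,
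\begin{equation}\label{free}
0\ne\beta\in B,\quad \gamma\in A,\quad \beta\gamma=0\quad\Longrightarrow\quad\gamma|_F=0.
\end{equation}

Let $h\in B$ be the rational ample class with $h\cdot C=1$. Then $A=H^*(M)\oplus hH^*(M)$. Put $c=c_1(T_\pi)$ and $\partial=\pi^*\pi_*$. Let $\sigma$ be the involution of the $H^*(M)$-algebra $A$ with $\sigma c=-c$, and set
\[
z=\sigma h=h-c,\qquad\lambda=h+z=\partial h^2,\qquad
\varphi_j=\partial h^{j+1}=\sum_{i=0}^jh^iz^{j-i}.
\]
We have
\[
\alpha-\sigma\alpha=c\,\partial\alpha,\qquad
\partial(\alpha\beta)=\partial\alpha\cdot\beta+\sigma\alpha\cdot\partial\beta,\qquad
\int_U\sigma\alpha=-\int_U\alpha .
\]
On $F$ we have $h=0$ and $z=\lambda=-c$.

\begin{lem}\label{inj}
The map $\partial:H^i(X)\to H^{i-2}(M)$ is injective for $i>0$. In particular $b_1(X)=0$ and $b_2(X)=1$, and $H^i(M)\to H^i(F)$ is bijective for $i=1,2$.
\end{lem}

\begin{proof}
If $\partial\alpha=0$, then $\alpha$ comes from $M$, so $s^*\alpha=t^*\alpha$ on every chain space. Since $X$ has Picard number one, the proof of Lemma~\ref{chain} gives a chain space that surjects onto $X\times X$. Hence $\alpha\otimes1=1\otimes\alpha$, and $\alpha=0$. The rest follows from the two decompositions of $A$.
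\end{proof}

\begin{lem}\label{chern}
Suppose that $T_q|_C\simeq\sO(-1)^{\oplus m}$ for all $C$; this holds for an unsplit family. Write the Chern roots of $T_q$ as $\theta_i-c/2$. Then the symmetric functions of the $\theta_i$ are fixed by $\sigma$, and
\begin{equation}\label{ch}
\partial\ch(T_X)=\partial(e^{c/2})\sum_{i=1}^m e^{\theta_i}+\partial(e^c).
\end{equation}
\end{lem}

\begin{proof}
For an unsplit family, the parametrized members form a $\mathrm{PGL}_2$-torsor over $M$. So $H^0(T_U|_C)\to H^0(q^*T_X|_C)$ is bijective. Thus $T_q|_C$ has no sections, and it has rank $m$ and degree $-m$. This gives the splitting type.

The bundle $T_q^{\otimes2}\otimes T_\pi$ descends to $M$. So $\sigma$ fixes $(\sum e^{\theta_i})^2$, and hence $\sum e^{\theta_i}$. Now apply $\partial$ to $\ch(T_X)+\ch(T_q)=e^c+\ch(T_M)$.
\end{proof}

For the rest of this section, $X$ is convex and RCC of Picard number one, $n\ge2$, and the family has minimal degree. It is unsplit, $-K_X\equiv(m+2)h$, and $\lambda$ is ample on $M$, being a multiple of the Chow polarization. We put $\delta=\int_F\lambda^m$. Restricting $\varphi_n=0$ to $F$ gives $m\le n-1$. Also $m\ge1$, since otherwise $q$ would be an isomorphism.

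Let $\nu:F\times_MU\to X$ be the evaluation map. For $\alpha\in B$ of positive degree, $\alpha-h\,\partial\alpha$ comes from $M$ and vanishes on $F$. Therefore
\begin{equation}\label{nu}
\nu^*\alpha=\nu^*h\cdot(\partial\alpha)|_F,\qquad\text{and in particular}\qquad\int\nu^*h^{m+1}=\delta.
\end{equation}

\subsection{Betti numbers}

\begin{prop}\label{betti}
Assume $m\ge2$ and $n\le5$. Then either $B$ is generated by $h$, or $(n,m)=(4,2)$, $b_3(X)=0$ and $b_4(X)=2$.
\end{prop}

\begin{proof}
If $m=n-1$, then $\nu$ is generically finite by \eqref{nu}. Pushing \eqref{nu} forward shows that $h$ divides every class of positive degree, as required.

We next note that for $n=5$, the vanishing of $H^3(X)$ implies that of $H^5(X)$. Indeed, let $0\neq\alpha\in H^5(X)$. Then $h\alpha=0$, so $\alpha=-z\,\partial\alpha$. As $\partial\alpha$ has odd degree, $\alpha\,\partial\alpha=0$. By \eqref{free}, $\partial\alpha\in hH^1(M)\cap H^3(M)=0$, contrary to Lemma~\ref{inj}.

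\emph{The case $m=n-2$.} Suppose that $0\ne\alpha\in H^3(X)$. Apply $\partial$ to $h^{n-2}\alpha=0$ and multiply by $\partial\alpha$. This gives $\alpha\,\varphi_{m-1}\partial\alpha=0$, so $\lambda^{m-1}\partial\alpha|_F=0$. By hard Lefschetz on $F$ we get $\partial\alpha=0$, a contradiction. So $B$ is even.

Let $\beta,\beta'\in H^4(X)$ be primitive, and put $P=\partial\beta$ and $P'=\partial\beta'$. If $n=4$, then $h\beta=0$ gives $\beta=-zP$. Hence $\beta P'=\beta'P$. As $A$ is free over $B$, the classes $\beta,\beta'$ cannot be independent. So $b_4(X)\le2$.

If $n=5$, then $h^2\beta=0$ gives $\lambda\beta=-z^2P$. Write $\beta\beta'=\kappa h^4$. Applying $\partial$ and restricting to $F$, we get $\int_F\lambda PP'=\kappa\delta$. Thus
\[
\kappa\delta\int_Xh^5=\int_Uhz\lambda^2\beta\beta'=\int_Uhz^5PP'=-\int_Uh^5zPP'=-\kappa\delta\int_Xh^5 .
\]
So $\kappa=0$. By hard Lefschetz, $b_4(X)=1$.

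\emph{The case $(n,m)=(5,2)$.} Let $V\subset H^4(X)$ be the primitive part, and let $J\subset B$ be the ideal generated by $h$ and $H^3(X)$. The ring $\bar A=A/JA$ is free over $B/J$, and its part $\bar A^4$ of degree four is spanned by $\lambda^2$ and $V$. Suppose that $0\ne\beta\in V$, and put $P=\partial\beta$ and $\eta=\partial(h\beta)$. From $h^2\beta=0$ we get
\begin{equation}\label{eta}
h\beta=-z\eta .
\end{equation}

We claim that $\eta\in JA$. In $\bar A$, write $\eta=\kappa\lambda^2+\beta'$ with $\beta'\in V$. By \eqref{eta}, $\lambda\eta=0$ in $\bar A$. If $\kappa\ne0$, it follows that $\lambda\bar A^4=\lambda V$. Since $\beta^2$ is a multiple of $h^4$, the class $\partial(\beta^2)=2\beta P+\lambda P^2$ is a multiple of $\lambda^3$ in $\bar A$. So $\beta P\in\lambda V$. By freeness, $P$ is a multiple of $\lambda=\partial h^2$, contrary to Lemma~\ref{inj}. Hence $\kappa=0$. Then $\lambda\beta'=0$, so $\beta'=0$, which proves the claim.

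Now put $K=q_*(\varphi_2^2)\in H^4(X)$. For every $\beta\in V$, the claim gives
\[
\int_XKh\beta=\int_Uh\beta z^4=-\int_U\eta z^5=\int_U\eta h^5=0 .
\]
So $K$ is a multiple of $h^2$. Moreover,
\[
\int_XKh^3=\int_U(3h^5z^2+h^4z^3)=\int_Uh^4\lambda^3 .
\]
This is positive by the Khovanskii--Teissier inequalities, because $h^5\lambda^2$ and $h\lambda^6$ are positive.

For $\alpha,\alpha'\in H^3(X)$, the relation $h^3\alpha=0$ gives $\varphi_2\alpha=-z^3\partial\alpha$. Since $z^6=0$, we get $\varphi_2^2\alpha\alpha'=0$. Hence $K\alpha\alpha'=0$, and $H^3(X)=0$ by hard Lefschetz.

So $J=(h)$, and $\eta$ lies in $hA\cap H^4(M)$, which is spanned by $hz$. By \eqref{eta}, the nonzero class $h\beta$ is a multiple of $hz^2$. This is impossible, since $1$ and $z^2$ belong to a $B$-basis of $A$. Thus $V=0$.
\end{proof}

\subsection{Roots of unity}

Assume that $B$ is generated by $h$. By \eqref{ch}, the Chern classes of $T_q$ are polynomials in $h$ and $z$ with rational coefficients. Write $c_m(T_q)=E(h,z)$.

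\begin{prop}\label{roots}
There is a Galois-stable set $S$ of $(n+1)$-th roots of unity different from $1$, with $|S|\ge m+1$, such that the following hold.
\begin{enumerate}
\item[(a)] If $g$ is a form of degree at most $n$ and $g(h,z)=0$ in $A$, then $g(1,\zeta)=0$ for all $\zeta\in S$.
\item[(b)] The form $zE(h,z)+hE(z,h)$ vanishes at $(1,\zeta)$ for all $\zeta\in S$.
\item[(c)] If $m=n-1$ and $n+1$ is prime, then $E$ is a multiple of the derivative of $\varphi_n$ with respect to $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a homogeneous $B$-basis $\gamma_0=1,\gamma_1,\dots$ of $A$, of degrees $2d_i$ with $0\le d_i\le m$. Write
\[
z\gamma_j=\sum_iZ_{ij}h^{d_j+1-d_i}\gamma_i ,
\]
where $Z_{ij}=0$ unless the exponent is a nonnegative integer. The exponents are at most $m+1\le n$, so the scalar matrix $Z$ is well defined. A form $g$ of degree $r$ acts with entries $g(1,Z)_{ij}h^{d_j+r-d_i}$.

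Since $\varphi_n=0$ in $A$, the entries of $\varphi_n(1,Z)$ with $d_i\ge d_j$ vanish. So $\varphi_n(1,Z)$ is nilpotent and kills $\gamma_0$. Thus the eigenvalues $\zeta$ of $Z$ are $(n+1)$-th roots of unity other than $1$, and $\gamma_0$ is a sum of eigenvectors. For a form $g$ of degree $n+m$, the integral of $g(h,z)$ is a linear function of $g(1,Z)\gamma_0$. Hence
\[
\int_Ug(h,z)=\sum_\zeta\omega_\zeta\,g(1,\zeta),
\]
where $\omega_\zeta=0$ unless the $\zeta$-component of $\gamma_0$ is nonzero. Put $S=\{\zeta\mid\omega_\zeta\ne0\}$. In (a) we have $g(1,Z)\gamma_0=0$, so (a) follows.

The numbers $\sum\omega_\zeta\zeta^j$ for $0\le j\le n$ are rational, so $\zeta\mapsto\omega_\zeta$ is Galois-equivariant. They vanish for $j<m$ but not for $j=m$, so $|S|\ge m+1$. Since $\sigma$ changes the sign of the integral,
\begin{equation}\label{anti}
\omega_{1/\zeta}=-\zeta^{m-1}\omega_\zeta .
\end{equation}

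The class of the diagonal of $U\times_XU$ is the signed sum of the products of dual $B$-bases for the pairing $q_*(\alpha\beta)$. Its restriction to the diagonal is $c_m(T_q)$. So $q_*(z^jE)$ is the supertrace of $z^j$ on the $B$-module $A$. Taking $0\le j\le n$, we obtain
\[
\omega_\zeta E(1,\zeta)=m_\zeta\int_Xh^n,
\]
where the integer $m_\zeta$ is the superdimension of the generalized $\zeta$-eigenspace of $Z$. The left side is Galois-equivariant and the right side is rational. Therefore both depend only on the order of $\zeta$. Comparing $\zeta$ with $1/\zeta$ and using \eqref{anti}, we get (b).

In (c), all $m_\zeta$ are equal. By Lagrange interpolation, $1/\omega_\zeta$ is proportional to the derivative of $\varphi_n(1,z)$ at $\zeta$. So the two forms of degree $n-1$ are proportional at $n$ points.
\end{proof}

\section{Varieties of Picard number one}\label{s:one}

We use the theorem of Kachi and Koll\'ar \cite{KK}: in any characteristic, a smooth Fano $n$-fold with $(-K)^n\ge(n+1)^n$, on which all rational curves have anticanonical degree at least $n+1$, is $\PP^n$. We also need the following elementary fact.

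\begin{lem}\label{small}
Let $H$ be an ample, base point free divisor on a smooth projective variety $W$ of dimension $n\ge2$. If $H^n=1$, then $W\simeq\PP^n$. If $H^n=2$ and $-K_W\equiv nH$, then $W$ is the smooth quadric $Q^n$.
\end{lem}

\begin{proof}
The finite morphism given by $|H|$ is birational onto a linear space or an integral quadric, or else it has degree two onto $\PP^n$. In the birational case the image is normal, so the morphism is an isomorphism. In the other case it is flat, and the direct image of $\sO_W$ is $\sO\oplus\sO(-j)$. Then $K_W=(j-n-1)H$. So $j=1$, and $W$ is a quadric in $\PP^{n+1}$.
\end{proof}

\subsection{Two fibrations in lines}

Over $\CC$, the next result is due to Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} and to Watanabe \cite{Wa1}, and the numerical argument at the start of the proof follows theirs.

\begin{prop}\label{two}
Let $U$ be a simply connected smooth projective variety of Picard number two with two different $\PP^1$-fibrations $\pi:U\to M$ and $q:U\to X$. Then $U$ is the complete flag variety of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$.
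\end{prop}

\begin{proof}
We use the notation of \S\ref{s:inv}. By Lemma~\ref{inj}, $b_{i+2}(X)\le b_i(M)=b_i(X)$. So $X$ and $M$ have the Betti numbers of $\PP^n$. If $n=1$, then $U=\PP^1\times\PP^1$. Let $n\ge2$. Then $\lambda=\pi_*h^2$ is effective and nonzero, hence ample on $M$.

Put $r=\lambda\cdot F$ and $r'=-c_1(T_q)\cdot C$. These are integers, $r>0$, and $c_1(T_q)=2\lambda/r-r'h$. There is only one quadratic relation between $h$ and $\lambda$. Since $c_1(T_q)^2$ comes from $X$ and $hz$ comes from $M$, this relation is $\lambda^2=rr'hz$. Now $\varphi_j$ is nonzero in $A$ for $j<n$ and zero for $j=n$. So the roots of $z^2+(2-rr')z+1$ are distinct roots of unity of order $n+1$. Exchanging the two fibrations if necessary, we have
\[
r'=1,\qquad (r,n)=(1,2),\ (2,3)\ \text{or}\ (3,5).
\]

Formula \eqref{ch} and Lemma~\ref{inj} now determine $c(T_X)$ as a polynomial in $h$. The equality $c_n(X)=n+1$ then determines $\int_Xh^n$. So $A$, with its two subrings, its Chern classes and its integral, is the same as for the flag variety of type $A_2$, $B_2$ or $G_2$. In these models $M$ is $\PP^2$, $\PP^3$ or $Q^5$, with hyperplane class $H=\lambda/r$.

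Starting from a point $u\in U$ and following the two fibrations alternately $n$ times, we get a tower of $\PP^1$-fibrations mapping to $U$. The class of its image cycle $D_u$ is obtained by applying $\pi^*\pi_*$ and $q^*q_*$ to the class of a point. For one of the two orders this class is $H$, because in the model the tower is the Bott--Samelson resolution of that Schubert divisor.

The divisors $D_u$ are algebraically equivalent, hence linearly equivalent since $b_1(U)=0$. Reversing the chains shows that a given point lies on $D_u$ only for $u$ in a set of dimension at most $n$. So the $D_u$ have no base point, and they descend to $M$. By Lemma~\ref{small}, $M$ is $\PP^2$, $\PP^3$ or $Q^5$.

The fibres of $q$ map isomorphically onto lines of $M$. The induced map from $X$ to the Grassmannian of lines pulls the Pl\"ucker class back to $2H-c_1(T_q)=h$. If $r=1$, then $h^2=1$ and $X$ is the dual plane. If $r=2$, then $h^3=2$ and $X$ maps isomorphically onto a hyperplane section of $\Gr(1,\PP^3)$. In both cases $U$ is the universal line, and is the required flag variety.

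Let $r=3$. For $x\in Q^5$, the curve $\pi^{-1}(x)$ has Pl\"ucker degree one. So it is the pencil of lines through $x$ in a plane $\Pi_x\subset Q^5$. These planes determine $U$ and form a vector bundle $\Pi$ of rank three. We have $c=2h-H+c_1(\Pi)$, so $c_1(\Pi)=-2H$.

Identify $Q^5$ with the quadric of the norm $N$ on the trace zero part $\OO_0$ of the split octonions $\OO$. By triality, which holds in every characteristic \cite{SV}, the map $t\mapsto\{x\in\OO_0\mid xt=0\}$ identifies the quadric $Q^6\subset\PP(\OO)$ with the variety of planes in $Q^5$. The Pl\"ucker class is $\sO(2)$. Hence $\Pi$ is given by a linear map $T:\OO_0\to\OO$, with $T(x)\ne0$ and $xT(x)=0$ on $Q^5$.

It follows that $xT(x)=N(x)s$ for some $s\in\OO$. Multiplying on the left by $\bar x=-x$ gives $T(x)=-xs$. Since $T$ has no zero on $Q^5$, we have $N(s)\ne0$. The group $\mathrm{Spin}_7$ respects the Clifford multiplication $\OO_0\otimes\OO\to\OO$ and is transitive on $\PP(\OO)\setminus Q^6$. So $U$ is unique up to isomorphism, and must be the flag variety of type $G_2$.
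\end{proof}

From here to the end of the section, $X$ is convex and RCC of Picard number one and dimension $n\ge2$, with a family of minimal degree.

\begin{prop}\label{m1}
If $m=1$, then $X$ is $\PP^2$, $Q^3$, or the adjoint variety of $G_2$.
\end{prop}

\begin{proof}
Pull $q$ back to a member $C$. We get a smooth family of curves over $\PP^1$, with a section on which the relative canonical bundle has degree one. In genus one, this degree would be zero, as the discriminant has no zeros. In genus at least two, the family would be isotrivial by Szpiro's theorem \cite[Thm.~3.3]{Sz}. It would then be trivial and the section constant, so the degree would again be zero. Hence $F\simeq\PP^1$, and Proposition~\ref{two} applies.
\end{proof}

\subsection{Quadrics}

\begin{lem}\label{quad}
If $m=n-2$ and $\delta=\int_Xh^n=2$, then $X\simeq Q^n$.
\end{lem}

\begin{proof}
Let $D_x$ be the image cycle of $\nu$ for $F=q^{-1}(x)$. By \eqref{nu}, it is a divisor of class $h$. These divisors are linearly equivalent, since $b_1(X)=0$. They have no base point, since $y\in D_x$ if and only if $x\in D_y$. Apply Lemma~\ref{small}.
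\end{proof}

\begin{prop}\label{q4}
If $(n,m)=(4,2)$, $b_3(X)=0$ and $b_4(X)=2$, then $X\simeq Q^4$.
\end{prop}

\begin{proof}
Choose $\beta\in H^4(X)$ with $h\beta=0$ and $\beta^2=h^4$. Put $P=\partial\beta$ and $w=hz$. Then $\beta=-zP$, $\sigma\beta=-hP$ and $wP=0$. Applying $\partial$ to $\beta^2=h^4$ gives $-\lambda P^2=\lambda(h^2+z^2)$. By hard Lefschetz on the fivefold $M$,
\[
P^2=-h^2-z^2=2w-\lambda^2 .
\]
The two decompositions of $A$ give $H^3(M)=\lambda H^1(M)$ and $b_4(M)=3$. By \eqref{free}, multiplication by $P$ is injective on $H^1(M)$ and on $H^2(M)$.

On $H^1(M)$ we may thus write $P=\lambda T$, with $T$ an automorphism. Then $w\lambda=0$ and $2w=\lambda^2(1+T^2)$ as operators on $H^1(M)$. Hard Lefschetz gives $1+T^2=0$, so $w$ kills $H^1(M)$. By \eqref{free}, $\lambda$ kills $H^1(F)$. Hence $H^1(F)=0$.

Next, $w$ kills $PH^2(M)$. It does not kill $H^4(M)$, by hard Lefschetz and Poincar\'e duality. So $b_2(F)=2$, and $1,z,P,z^2$ is a $B$-basis of $A$.

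The relations above give $z^3=\beta P-h^2z$ and $z^4=-h^4-h^2z^2$. So the dual basis is $\delta^{-1}(z^2+h^2,\,z,\,-P,\,1)$, and
\[
c_2(T_q)=(4z^2+2h^2)/\delta,\qquad \theta_1+\theta_2=-\partial c_2(T_q)=2\lambda/\delta .
\]
Thus $c_1(F)=(1+2/\delta)\lambda$, and $F$ is a del Pezzo surface with $b_2=2$. From $K_F^2=8$ we get $\delta=2$.

The ring $A$, its involution and $c(T_q)$ are now determined, so they agree with those of $Q^4$. By \eqref{ch} and Lemma~\ref{inj}, the same is true of $c(T_X)$. So $6=c_4(X)=3\int_Xh^4$, and Lemma~\ref{quad} applies.
\end{proof}

\subsection{Equations for the Chern classes}

Assume from now on that $B$ is generated by $h$. Write $\ch_j(T_X)=x_jh^j/j!$ with $x_j\in\QQ$, and put $a=x_2$ and $x_{n+1}=0$.

\begin{lem}\label{proj}
If $m=n-1$ and $a=n+1$, then $X\simeq\PP^n$.
\end{lem}

\begin{proof}
By \eqref{ch}, $c_1(F)=(a+m)\lambda/2=(m+1)\lambda$, and $\lambda|_F$ is the class of an ample line bundle. So $F\simeq\PP^m$ by \cite{KK}. The restriction of \eqref{ch} to $F$ determines $x_2,\dots,x_n$, which are therefore the same as for $\PP^n$. Then $c_n(X)=n+1$ gives $\int_Xh^n=1$, and \cite{KK} applies to $X$.
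\end{proof}

We dehomogenize forms by putting
\[
h=u+1,\qquad z=u-1,\qquad v=u^2 .
\]
Roots of unity of order $2,3,4,6$ correspond to $v=0,-\frac13,-1,-3$. Let $p_j$ and $e_j$ be the power sums and the elementary symmetric functions of $\theta_1,\dots,\theta_m$. Formula \eqref{ch} reads $p_1=au$ and
\begin{align}
x_3(3v+1)&=3p_2+m+8,\tag{C3}\label{C3}\\
x_4u(v+1)&=p_3+p_1,\tag{C4}\label{C4}\\
x_5(5v^2+10v+1)&=5p_4+10p_2+m+32,\tag{C5}\label{C5}\\
x_6u(3v^2+10v+3)&=3p_5+10p_3+3p_1.\tag{C6}\label{C6}
\end{align}
The equations (C$j$) with $j\le m+1$ define $e_1,\dots,e_m$ as polynomials in $u$. In those with $m+1<j\le n+1$, we express the power sums through $e_1,\dots,e_m$. They then hold at the points of $S$, by Proposition~\ref{roots}(a). By Proposition~\ref{roots}(b), we also have
\begin{equation}\tag{E}\label{E}
(u-1)\prod(\theta_i-1)+(u+1)\prod(\theta_i+1)=0\quad\text{on }S .
\end{equation}

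\begin{prop}\label{mono}
Assume that $B$ is generated by $h$, $m\ge2$ and $n\le5$. Then $X$ is $\PP^3$, $\PP^4$, $\PP^5$ or $Q^5$.
\end{prop}

\begin{proof}
For $m=2$, equation \eqref{E} is $u(e_2+1+a)=0$. So at the points of $S$ with $v\ne0$,
\begin{equation}\label{m2}
e_2=-1-a,\qquad p_2=a^2v+2+2a .
\end{equation}

\emph{The case $(n,m)=(3,2)$.} Here $v=-1$ occurs in $S$. By \eqref{C4}, $a(a-4)(a+1)=0$. For $a=4,0,-1$, equation \eqref{C3} gives $x_3=4,-8,-\frac72$, so that $c_3(X)=4h^3,8h^3,\frac{23}2h^3$. Since $c_3(X)=4$, we get $c_1c_2=24,16,\frac{272}{23}$. But $c_1c_2=24\chi(\sO_X)$. So $a=4$, and $X\simeq\PP^3$ by Lemma~\ref{proj}.

\emph{The case $(4,2)$.} Here $|S|=4$, so \eqref{m2} and \eqref{C4} hold identically. Then \eqref{C3} gives $a^2=6a+16$, and \eqref{C4} gives $a^3=3a^2+4a$. These equations have no common root.

\emph{The case $(5,2)$.} If $v=-\frac13$ occurs in $S$, then \eqref{C3} and \eqref{C6} give
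\[
(a-8)(a+2)=0,\qquad a(a+1)(a+2)(a-6)(a-12)=0 .
\]
So $a=-2$, and \eqref{C5} gives $x_5=-26$. If $v=-3$ occurs, then \eqref{C6} gives
\[
a(a+1)(a-2)(3a+2)(3a-4)=0 .
\]
So $-6\le p_2\le2$ at this point, and $16x_5\le5p_2^2+10p_2+34\le154$.

The two possibilities exclude each other. Since $|S|\ge3$, one of them occurs together with $v=0$. At $v=0$ we have $p_1=0$ and $p_4=p_2^2/2$. Hence $x_5=\frac52(p_2+2)^2+24\ge24$, a contradiction.

\smallskip
For $m=3$, equation \eqref{C3} gives
\begin{equation}\label{m3}
e_2=\tfrac12(a^2-x_3)v+\tfrac16(11-x_3).
\end{equation}

\emph{The case $(4,3)$.} By Proposition~\ref{roots}(c), there is a constant $\kappa$ with
\[
e_2+1=\kappa(5v+1),\qquad e_3+e_1=5\kappa u(v+1).
\]
By \eqref{m3}, $x_3=17-6\kappa$ and $a^2=17+4\kappa$. The identity \eqref{C4} at $v=-1$ gives $a(12\kappa+1-a^2)=0$. So $(a,\kappa)=(\pm5,2)$ or $(0,-\frac{17}4)$.

By \eqref{C5}, the polynomial $p_4+2p_2+7$ is a multiple of $5v^2+10v+1$. Its leading and constant coefficients are $(40a-175,\,5)$ in the first case and $(\frac{7225}8,\frac{665}8)$ in the second. So $a=5$, and $X\simeq\PP^4$.

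\emph{The case $(5,3)$.} Both $v=-3$ and $v=-\frac13$ occur in $S$. So \eqref{E} gives, for some $\kappa$,
\[
u(e_3+e_1)+e_2+1=\kappa\bigl(v^2+\tfrac{10}3v+1\bigr).
\]
With \eqref{m3}, this gives $x_3=17-6\kappa$ and expresses all $e_j$ through $a$ and $\kappa$. Evaluate \eqref{C4} at $v=-1$, and eliminate $x_5$ from \eqref{C5} at $v=-3$ and $v=-\frac13$. We get
\begin{gather*}
4\kappa(3a-1)=(a-1)(51+2a-a^2),\\
128\kappa^2-16\kappa(3a^2-2a+47)=5a^4-12a^3-182a^2+204a-1167 .
\end{gather*}
Eliminating $\kappa$ gives
\[
(a-3)(a^5+57a^4+406a^3-730a^2-1559a+4129)=0 .
\]
The number $4129$ is prime, and $\pm1,\pm4129$ are not roots of the quintic. So $a=\kappa=3$.

The Chern classes of $T_q$ and $T_X$ are thus uniquely determined, and are those of $Q^5$. In particular, $6=c_5(X)=3\int_Xh^5$, $c_1(F)=3\lambda$ and $c_2(F)=4\lambda^2$. A smooth Fano threefold has $\chi(\sO)=1$ in every characteristic \cite{SB,Kaw}. So $12\delta=24$, and $X\simeq Q^5$ by Lemma~\ref{quad}.

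\emph{The case $(5,4)$.} Again $v=-3$ and $v=-\frac13$ occur. At these points write $e_3=u\varepsilon$. Then \eqref{E} gives $e_4=-(1+a+e_2+\varepsilon)$, and \eqref{C4}--\eqref{C6} become
\begin{align}
x_4(v+1)={}&a^3v-3ae_2+3\varepsilon+a,\label{i}\\
x_5(5v^2+10v+1)={}&5a^4v^2-20a^2ve_2+10e_2^2+20(av+1)\varepsilon\label{ii}\\
&+10a^2v+20a+56,\notag\\
15\varepsilon(e_2-a^2v-a-2)={}&a\bigl(3a^4v^2-15a^2ve_2+15e_2^2\label{iii}\\
&\quad+10a^2v-15e_2+15a+18\bigr).\notag
\end{align}
By \eqref{C3}, $e_2$ has the value $2-a^2/6$ at $v=-\frac13$, and the value $t=2-\frac32a^2+\frac43x_3$ at $v=-3$. At $v=-\frac13$, equation \eqref{iii} factors as
\[
a(a-6)(30\varepsilon+a^3+6a^2+46a+96)=0 .
\]
If $a=6$, then $X\simeq\PP^5$. We exclude the other two factors.

Suppose that $a=0$. Then \eqref{i}--\eqref{iii} give $x_4(t-2)=0$ and $3t^2+8x_4+276=0$. So $(x_2,x_3,x_4,x_5)=(0,0,-36,36)$, and $c_5(X)=126h^5$.

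Suppose that the last factor vanishes. Then \eqref{i} and \eqref{ii} at $v=-\frac13$ give
\begin{align*}
10x_4&=a^3-9a^2-144a-144,\\
32x_5&=a^4-12a^3-172a^2-192a-576 .
\end{align*}
At $v=-3$, eliminate $\varepsilon$ by \eqref{i}. Then \eqref{ii} and \eqref{iii} become
\[
60(t+a)^2=R,\qquad(a+1)\bigl(2D(t+a)+N\bigr)=0,
\]
where
\begin{align*}
R&=69a^4+68a^3+2988a^2+1648a-3216,\\
D&=7a^2-10a+72,\\
N&=15a^4-16a^3+432a^2-296a-288 .
\end{align*}
Since $R<0$ at $a=-1$, we have $a\neq-1$. Hence $D^2R=15N^2$. With $a=2y$, this says that $y=-1$ or
\begin{multline*}
3y^7+215y^6+1673y^5-2987y^4+14560y^3\\
+17064y^2+76464y-34992=0 .
\end{multline*}
The last polynomial has no root modulo $11$, hence no rational root. So $a=-2$ and $t=-8$. Then $(x_2,x_3,x_4,x_5)=(-2,-3,10,-24)$, and $c_5(X)=65h^5$.

Since $c_5(X)=6$, the integer $(-K_X)^5$ would be $6^6/126$ or $6^6/65$. Both are impossible.
\end{proof}

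Propositions~\ref{betti}, \ref{m1}, \ref{q4} and \ref{mono} prove Theorem~\ref{main1} in Picard number one: $X$ is a projective space, a quadric, or the adjoint variety of $G_2$.

\section{Flag bundles}\label{s:several}

By Demazure \cite{Dem}, a flag variety is infinitesimally rigid, and its automorphism group scheme is smooth with adjoint semisimple identity component. So a smooth projective morphism whose fibres are flag varieties is \'etale locally trivial. We call it a \emph{flag bundle}.

\begin{lem}\label{base}
If a convex variety $X$ is a flag bundle $f:X\to\PP^j$ with $j\in\{1,2\}$, then $X$ is a flag variety.
\end{lem}

\begin{proof}
Write the fibre as $G/P$, where $G$ is its connected automorphism group. Since $\PP^j$ is simply connected, $X$ is associated with a $G$-torsor. It is the fibre product of the bundles $X_i$ belonging to the simple factors of $G$. Rational curves on $X_i$ lift to $X$, so each $X_i$ is convex.

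On a line $L$, the torsor is given by a dominant cocharacter $\chi$, by the theorem of Grothendieck and Harder \cite{Ha}. There is then a section $C$ over $L$ with
\[
T_f|_C\simeq\bigoplus_\alpha\sO(-\langle\alpha,\chi\rangle),
\]
where $\alpha$ runs over the roots of the unipotent radical of $P$. Since $C$ is free,
\begin{equation}\label{bound}
\sum_\alpha\langle\alpha,\chi\rangle=h^1(T_f|_C(-1))\le h^0(N_{L/\PP^j}(-1))=j-1 .
\end{equation}

If $X_i$ is trivial over every line, then it is a product. Indeed, the direct image of its relative anticanonical bundle is trivial on lines, hence trivial. The fibres of the resulting embedding $X_i\subset\PP^j\times\PP^N$ are constant along lines.

Suppose that $X_i$ is nontrivial over some line. Then $j=2$, and only the highest root of that factor contributes to \eqref{bound}. Outside type $A$ there is a second root with full support, which would also contribute. In type $A$, the nodes of $P$ and $\chi$ must be opposite ends of the diagram. So $X_i=\PP(\mathcal E)$ with $\mathcal E|_L\simeq\sO(1)\oplus\sO^{\oplus m}$. The degree of $\mathcal E$ is prime to its rank, so $X_i$ is nontrivial over every line. By \eqref{bound}, the other factors are products.

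On $X_i$, the curve $C$ has anticanonical degree two. Its family is therefore unsplit with \'etale evaluation map, so $C$ is a fibre of a $\PP^1$-fibration $X_i\to M$. This is a smooth family on $\PP^2$ with $F=\PP^m$. The class $\lambda$ is ample on $F$, as in the proof of Proposition~\ref{two}. Since $\varphi_2=0$, we get $m=1$. By Proposition~\ref{two}, $X_i$ is a flag variety, and so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We use induction on the dimension. By \S\ref{s:one}, we may assume $\rho(X)\ge2$. By Proposition~\ref{smooth} and Lemma~\ref{cone}, the contractions of the nonzero proper faces of $\overline{\operatorname{NE}}(X)$ are flag bundles over flag varieties. By Lemma~\ref{base}, we may assume that all bases of Picard number one have dimension at least three. The fibres over them have dimension at most two.

Suppose that $\rho(X)\ge3$. Then these fibres are $\PP^1\times\PP^1$, $\rho(X)=3$, and the bases are $\PP^3$ or $Q^3$. The elementary contractions $\pi_i$ are $\PP^1$-fibrations, and $T_{\pi_i}$ has degree zero on $C_j$ for $i\ne j$. The contraction $X\to Y$ of $C_1$ and $C_2$ has relative tangent bundle $T_{\pi_1}\oplus T_{\pi_2}$. So $-K_Y$ has degree two on $C_3$, which is impossible.

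Thus $\rho(X)=2$, and each elementary contraction has fibre $\PP^1$ or $\PP^2$. If both fibres are $\PP^1$, Proposition~\ref{two} applies. Otherwise $\dim X=5$. We use the following fact: for a $\PP^2$-fibration $f$, the monic cubic equation of $c_1(T_f)$ over the cohomology of the base has no quadratic term.

Suppose that $\pi:X\to M$ has fibre $\PP^1$ and $q:X\to Y$ has fibre $\PP^2$. Then $Y$ is $\PP^3$ or $Q^3$, and comparing Euler characteristics gives $M\simeq Q^4$. In the notation of \S\ref{s:inv},
\[
\varphi_3=\lambda^3-2h\lambda^2+2h^2\lambda=0 .
\]
So $c_1(T_q)=(3\lambda-2h)/r$, where the positive integer $r$ is the degree of $\lambda$ on a line in $F$. The degree of $T_q$ on $C$ shows that $r$ divides $2$. The degree of $-K_M$ on that line is $r+3$, and it is divisible by $4$. So $r=1$ and $-K_Y\cdot C=4$. Hence $Y\simeq\PP^3$, and the curves $C$ map to lines. The map $M\to\Gr(1,\PP^3)$ pulls the Pl\"ucker class back to the hyperplane class $\lambda$, so it is an isomorphism. Thus $X$ is the variety of point--line flags in $\PP^3$.

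Finally, suppose that $f:X\to Y$ and $f':X\to Y'$ both have fibre $\PP^2$. Let $H,H'$ be the hyperplane classes of $Y,Y'$, and let $d,d'$ be their degrees. Let $C,C'$ be lines in fibres of $f',f$ respectively, and put $r=H\cdot C$ and $r'=H'\cdot C'$. Then $H^3H'^2=dr'^2$ and $H^2H'^3=d'r^2$. Multiplying the cubic equation by $H^2$, we find
\[
c_1(T_f)=\frac1{r'}\Bigl(3H'-\frac{d'r^2}{dr'^2}H\Bigr),\qquad
c_1(T_f)\cdot C=-\frac{d'r^3}{dr'^3}.
\]
By symmetry, $c_1(T_{f'})\cdot C'$ is the inverse of the last number. Both are integers, so both are $-1$. Hence $-K_Y\cdot C=-K_{Y'}\cdot C'=4$. So $Y\simeq Y'\simeq\PP^3$ and $r=r'=1$. Then $X$ embeds in $\PP^3\times\PP^3$ as a divisor of type $(1,1)$ all of whose fibres are planes. It is the variety of point--plane flags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Apply Proposition~\ref{smooth} to the set of all unsplit families. The fibres are Fano by Lemma~\ref{cone}. If they have dimension at most five, they are flag varieties by Theorem~\ref{main1}. In characteristic zero we use \cite[Thm.~37.1]{JL}: every convex, rationally connected, smooth complex projective variety is a flag variety. By the Lefschetz principle this holds over $k$. In both cases $f$ is a flag bundle.
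\end{proof}

\begin{thebibliography}{99}

\bibitem{BdS} I.~Biswas and J.~P.~P.~dos Santos, Triviality criteria for bundles over rationally connected varieties, J. Ramanujan Math. Soc. \textbf{28} (2013), 423--442.

\bibitem{CP} F.~Campana and T.~Peternell, Projective manifolds whose tangent bundles are numerically effective, Math. Ann. \textbf{289} (1991), 169--187.

\bibitem{Deb} O.~Debarre, Vari\'et\'es rationnellement connexes, S\'eminaire Bourbaki, Ast\'erisque \textbf{290} (2003), 243--266.

\bibitem{Del} P.~Deligne, La conjecture de Weil II, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{Dem} M.~Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{Fu} K.~Furukawa, Convex separably rationally connected complete intersections, arXiv:1311.6181.

\bibitem{Ha} G.~Harder, Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven, Invent. Math. \textbf{6} (1968), 107--149.

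\bibitem{JL} T.~Jiang and J.~Li, Homogeneity of convex rationally connected varieties, arXiv:2612.40929.

\bibitem{dJS} A.~J.~de Jong and J.~Starr, Every rationally connected variety over the function field of a curve has a rational point, Amer. J. Math. \textbf{125} (2003), 567--580.

\bibitem{KK} Y.~Kachi and J.~Koll\'ar, Characterizations of $\PP^n$ in arbitrary characteristic, Asian J. Math. \textbf{4} (2000), 115--121.

\bibitem{Ka} A.~Kanemitsu, Fano 5-folds with nef tangent bundles, Math. Res. Lett. \textbf{24} (2017), 1453--1475.

\bibitem{KW} A.~Kanemitsu and K.~Watanabe, Projective varieties with nef tangent bundle in positive characteristic, Compos. Math. \textbf{159} (2023), arXiv:2012.09419.

\bibitem{Kaw} T.~Kawakami, On Kawamata--Viehweg type vanishing for three dimensional Mori fiber spaces in positive characteristic, Trans. Amer. Math. Soc. \textbf{374} (2021), 5697--5717.

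\bibitem{Ko} J.~Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem{Ko2} J.~Koll\'ar, Lectures on curves on varieties -- Lisbon, 2009, arXiv:0908.4241.

\bibitem{Mo} N.~Mok, On Fano manifolds with nef tangent bundles admitting 1-dimensional varieties of minimal rational tangents, Trans. Amer. Math. Soc. \textbf{354} (2002), 2639--2658.

\bibitem{MOS} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, On rank 2 vector bundles on Fano manifolds, Kyoto J. Math. \textbf{54} (2014), 167--197.

\bibitem{OA} OpenAI, The Campana--Peternell conjecture in dimension six, preprint, September 2026, github.com/openai/math.

\bibitem{Pa} R.~Pandharipande, Convex rationally connected varieties, Proc. Amer. Math. Soc. \textbf{141} (2013), 1539--1543.

\bibitem{Sh} M.~Shen, Foliations and rational connectedness in positive characteristic, J. Algebraic Geom. \textbf{19} (2010), 531--553.

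\bibitem{SB} N.~I.~Shepherd-Barron, Fano threefolds in positive characteristic, Compos. Math. \textbf{105} (1997), 237--265.

\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, Octonions, Jordan algebras and exceptional groups, Springer, 2000.

\bibitem{Sz} L.~Szpiro, Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov, Ast\'erisque \textbf{64} (1979), 169--202.

\bibitem{TW} Y.~Takahashi and K.~Watanabe, Fano 4-folds with nef tangent bundle in positive characteristic, arXiv:2210.17055.

\bibitem{Wa1} K.~Watanabe, $\PP^1$-bundles admitting another smooth morphism of relative dimension one, J. Algebra \textbf{414} (2014), 105--119.

\bibitem{Wa2} K.~Watanabe, Low-dimensional projective manifolds with nef tangent bundle in positive characteristic, Comm. Algebra \textbf{45} (2017), 3768--3777.

\end{thebibliography}
\end{document}
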